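# Classical double-layer atoms of arbitrary size: a cascade of structural transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of two parallel classical atoms at distance $d$ is studied analytically for any number $M$ of electrons. Its energy has finitely many singular points, each due to coexisting configurations or to a soft mode. Every ground state follows the continuum charge distribution up to $O(\sqrt M)$ electrons. If the two wells differ and the electrons may choose their layer, the number of discontinuous transitions is unbounded: there are at least $c\sqrt M$, and for a generic well offset all of these are of first order. For large molecules with identical wells and equal populations, the two atoms are never mirror images at small $d$. Under a condition on the isolated atom they are mirror images at large $d$, which forces a symmetry-breaking transition.

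---

Point charges in a parabolic well form classical atoms, whose shells and normal modes are known from simulation [1]. Partoens, Schweigert and Peeters [2] placed two such atoms in parallel planes. For up to 20 electrons they found numerically first and second order transitions as a function of $d$. They assumed equal populations and equal wells, and anticipated new configurations without these assumptions. Numerical studies followed for laterally coupled atoms and for electron-hole clusters [3]. Infinite bilayers, including asymmetric ones, have been treated by comparing candidate lattices [4], and the charging of a single large atom was analyzed in Ref. [5]. Rigorous work on large Coulomb clusters concerns energy expansions, separation and equidistribution [6–8]. To our knowledge, none of these works establishes how many transitions a large molecule has.

Here we prove that this number grows without bound once the two assumptions of Ref. [2] are relaxed (Theorem 3). The main tool is a uniform estimate of the ground-state potential (Theorem 2). It adapts the method of Dahlberg and of Korevaar and Monterie [6], developed for a closed conductor, to two planes with free edges and separately conserved charges. Theorems 1, 2 and 4 apply to the original molecule of Ref. [2]. No numerical input is used.

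In the units of Ref. [2] the Hamiltonian is

$$H=\sum_{i\in 1}r_i^2+\sum_{i\in 2}(\kappa r_i^2+b)+\sum_{i<j}\frac{1}{\sqrt{|\vec r_i-\vec r_j|^2+d_{ij}^2}},\tag{1}$$

where $d_{ij}=0$ within a layer and $d_{ij}=d$ otherwise. We take $\kappa\ge1$ and $b\ge0$. The populations $n_1+n_2=M$ are either *fixed*, or *free*, in which case they are included in the minimization. The molecule of Ref. [2], with $\kappa=1$, $b=0$ and fixed $n_1=n_2=N$, is called *symmetric*. A ground state is a global minimum, and $E(d)$ is its energy.

**Transitions at a given size.** A *soft mode* is a null vector of the Hessian other than the rigid rotation. We call $d$ *regular* if the ground state is unique up to the symmetries of $H$ and has no soft mode.

**Theorem 1.** *For any $M$, $\kappa$ and $b$, with fixed or free populations, $E$ is analytic outside a finite set of $d>0$. Near a regular $d$, both $E$ and the configuration are analytic. Moreover*

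$$E'(d-)=\max\partial_dH,\qquad E'(d+)=\min\partial_dH,\tag{2}$$

*where the extrema are taken over the ground states at $d$.*

*Proof.* The graph of $H$ is semialgebraic, so that of $E$ is too. A semialgebraic function of one variable is analytic outside a finite set, and it has finitely many critical values [9].

Locally in $d$, the ground states stay in a compact set on which $H$ is analytic, and their limits are ground states. Equation (2) is then the usual derivative formula for a minimum. At a regular point, the implicit function theorem, applied transversally to the rotations, gives a locally unique analytic branch of equilibria. All nearby ground states lie on it up to symmetry. ∎

Thus coexistence and mode softening are the only mechanisms at any size. The lambda-like feature seen in Ref. [2] for 14 electrons is, if the ground state there is unique and has no soft mode, not a singularity of any order.

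**The continuum limit.** We measure lengths in units of $M^{1/3}$ and put

$$\delta=dM^{-1/3},\qquad\beta=bM^{-2/3},\qquad\varepsilon=M^{-1/2}.$$

The electrons sit at points $\mathbf x_i$ of the planes $\Pi_s=\{z=z_s\}$, with $z_1=0$ and $z_2=\delta$. The wells $Q_1=r^2$ and $Q_2=\kappa r^2+\beta$ are regarded as functions on $\mathbb R^3$ independent of $z$. Then

$$M^{-5/3}H=\frac1M\sum_iQ(\mathbf x_i)+\frac1{M^2}\sum_{i<j}\frac1{|\mathbf x_i-\mathbf x_j|}.\tag{3}$$

Its continuum version is

$$I(\mu)=\sum_s\int Q_s\,d\mu_s+\frac12\iint\frac{d\mu\,d\mu}{|\mathbf x-\mathbf x'|}.$$

Here $\mu=\mu_1+\mu_2$ is a probability measure with $\mu_s$ on $\Pi_s$. For fixed populations $\mu_s$ has mass $n_s/M$, and an empty layer is ignored.

By standard potential theory [10], $I$ has a unique minimizer $\mu$. Its support is compact, its potential $U$ is continuous, and

$$U+Q_s\ge\lambda_s\ \text{ on }\Pi_s,\qquad U+Q_s=\lambda_s\ \text{ on }\operatorname{supp}\mu_s.\tag{4}$$

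For free populations $\lambda_1=\lambda_2$. For a single atom in the well $r^2$, the density is the known profile $\rho=\frac{3}{2\pi R^2}\sqrt{1-r^2/R^2}$, with $R^3=3\pi/8$. Its level is $\lambda_0=2R^2$ and its energy is $\frac35\lambda_0$.

Below, the positive constants $c$ and $C$ depend only on $\kappa$ and $\beta$ unless stated otherwise.

**Theorem 2.** *The following hold for every ground state, every $M$ and every $\delta>0$, with fixed or free populations.*

*(a) All distances $|\mathbf x_i-\mathbf x_j|$ are at least $4\eta$, where $\eta=c\varepsilon$.*

*(b) Spread each charge $1/M$ uniformly over the sphere of radius $\eta$ around it. The potential $W$ of the resulting measure $\nu=\nu_1+\nu_2$ satisfies $|W-U|\le C\varepsilon$ on all of $\mathbb R^3$.*

*(c) For $\delta\ge\delta_1>0$, with $C$ also depending on $\delta_1$,*

$$\Big|\frac1M\sum_{i\in s}f(\vec r_i)-\int f\,d\mu_s\Big|\le C\varepsilon\|f\|_{C^2}.\tag{5}$$

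*Proof.* **Step 1** (levels). Put

$$u_i(\mathbf x)=\frac1M\sum_{j\ne i}\frac1{|\mathbf x-\mathbf x_j|},\qquad \ell_i=u_i(\mathbf x_i)+Q(\mathbf x_i).$$

Moving electron $i$ cannot lower the energy. Hence $u_i+Q_s\ge\ell_i$ on every plane accessible to it.

Average this inequality over the unit disc of the plane. The potential of the uniform unit charge on that disc is at most 2, so $\ell_i\le\Lambda:=2+\kappa+\beta$. In the same way $\lambda_s\le\Lambda$. Consequently all electrons, and the support of $\mu$, lie in $r^2\le\Lambda$.

**Step 2** (a barrier). Let $u\ge0$ be superharmonic on $\mathbb R^3$, with $u\ge\lambda-Q_s$ on $\Pi_s$ and $\lambda\le\Lambda$. We claim that

$$u\ge\lambda-Q_s-A|z-z_s|\quad\text{on }\mathbb R^3,\qquad A=2\kappa+\Lambda.\tag{6}$$

Let $k_s$ be the coefficient of $r^2$ in $Q_s$. The function

$$\lambda-Q_s+2k_s(z-z_s)^2-A|z-z_s|$$

is harmonic for $0<|z-z_s|<1$. It is at most $u$ on $\Pi_s$, and it is nonpositive at $|z-z_s|=1$ and at large $r$. The minimum principle gives (6) in the two slabs. Outside them the right side of (6) is negative.

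In particular, (6) holds for $(u_i,\ell_i)$ and for $(U,\lambda_s)$.

**Step 3** (separation). Average (6) for $u_i$ over the sphere of radius $\varepsilon$ around $\mathbf x_i$. Newton's theorem gives

$$\frac1M\sum_{j\ne i}\Big(\frac1{|\mathbf x_i-\mathbf x_j|}-\frac1\varepsilon\Big)_+\le\frac{A\varepsilon}2+\kappa\varepsilon^2.$$

Since $M\varepsilon=1/\varepsilon$, this proves (a).

The function $u_i$ is therefore harmonic in the ball of radius $4\eta$ around $\mathbf x_i$. By (6), it is at least $u_i(\mathbf x_i)-C\varepsilon$ there. Harnack's inequality gives $|u_i-u_i(\mathbf x_i)|\le C\varepsilon$ on the closed ball $B_i$ of radius $\eta$. On $B_i$ we have $W=u_i+1/(M\eta)$, so for electron $i$ in layer $s$,

$$W+Q_s\le\ell_i+C\varepsilon\quad\text{on }B_i.\tag{7}$$

Let $L_s$ be the largest $\ell_j$ among the electrons to which $\Pi_s$ is accessible, and let $j$ attain it. Outside the open balls, $W\ge u_j\ge L_s-Q_s-A|z-z_s|$. Inside each ball $W$ is harmonic, so it is at least its minimum on the boundary. Hence

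$$W+Q_s\ge L_s-C\varepsilon\quad\text{on }\Pi_s.\tag{8}$$

**Step 4** (matching the levels). Put $w=W-U$ and $a_s=L_s-\lambda_s$. Equations (4) and (6)–(8) give, with $\gamma=C\varepsilon$,

$$w\ge a_s-\gamma\ \text{ on }\operatorname{supp}\mu_s,\qquad w\le a_s+\gamma\ \text{ on }\operatorname{supp}\nu_s.\tag{9}$$

The function $w$ is continuous, vanishes at infinity and has finite Dirichlet integral. For $0<t_1<t_2$, put $h=t_2-t_1$ and $\varphi=\min\{(w-t_1)_+,h\}$. If $w>t_1$ somewhere, then

$$\int\varphi\,d(\nu-\mu)=\frac1{4\pi}\int|\nabla\varphi|^2>0.\tag{10}$$

Suppose that $a=\max_sa_s>3\gamma$. There are two cases.

- All $a_s$ are at least $a-2\gamma$. This is always so for free populations, where $a_1=a_2$. Choose $t_2<a-3\gamma$. Then $\varphi=h$ on $\operatorname{supp}\mu$, so $\int\varphi\,d\nu\le h=\int\varphi\,d\mu$.
- One layer has $a_s=a$ and the other has $a_{s'}<a-2\gamma$. Choose $t_1$ and $t_2$ strictly between $\max(0,a_{s'}+\gamma)$ and $a-\gamma$. Then $\varphi=h$ on $\operatorname{supp}\mu_s$ and $\varphi=0$ on $\operatorname{supp}\nu_{s'}$. The populations are fixed, so $\nu_s$ and $\mu_s$ have equal mass, and again $\int\varphi\,d\nu\le\int\varphi\,d\mu$.

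Both cases contradict (10), so $a_s\le3\gamma$. Exchanging $\mu$ with $\nu$, and $w$ with $-w$, gives $a_s\ge-3\gamma$. Finally, $w$ is subharmonic off $\operatorname{supp}\nu$ and superharmonic off $\operatorname{supp}\mu$. Hence (9) yields $|w|\le4\gamma$, which is (b).

**Step 5** (averages). Multiply $f$ by a smooth, compactly supported cutoff that equals 1 near the disc $r^2\le\Lambda$ of $\Pi_s$ and vanishes near the other plane. The product $F$ satisfies

$$\int F\,d(\nu-\mu)=-\frac1{4\pi}\int w\,\Delta F=O(\varepsilon\|f\|_{C^2}).$$

Undoing the spreading costs $O(\eta\|f\|_{C^1})$ once $\eta$ is small compared with $\delta_1$. For the remaining, bounded values of $M$, (c) is trivial. ∎

Applying (5) in both variables shows that every ground state with $\delta\ge\delta_1$ has

$$\partial_dH=-M^{4/3}\left[\iint\frac{\delta\,d\mu_1d\mu_2}{(|\vec r-\vec r\,'|^2+\delta^2)^{3/2}}+O(\varepsilon)\right].$$

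By (2), the jump of $E'$ at a first order transition is therefore $O(M^{5/6})$. For the symmetric molecule at a given $\delta$, this is a fraction $O(N^{-1/2})$ of $E'$.

For free populations, let $m(\delta)$ be the mass of $\mu_2$. Taking $f=1$ in (5) gives

$$|n_2-Mm(\delta)|\le C\sqrt M\qquad(\delta\ge1).\tag{11}$$

**The cascade.** Let the populations be free. We call $d$ a *transfer point* if the set of values that $n_2$ takes in ground states is not constant near $d$. At such a point ground states with different populations coexist, so the change of structure is discontinuous.

**Theorem 3.** *Let $\kappa\ge1$ and $0\le\beta<\lambda_0=2(3\pi/8)^{2/3}$, with $(\kappa,\beta)\ne(1,0)$.*

*(a) There are constants $\delta_0$ and $C$ such that, for every $M$, each interval $[\delta,\delta']$ with*

$$\delta\ge\delta_0,\qquad\frac1\delta-\frac1{\delta'}\ge\frac C{\sqrt M}$$

*contains a transfer point. In particular, there are at least $c\sqrt M$ transfer points for large $M$.*

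*(b) For each $\kappa$ there is a countable set of $\beta$ outside which, for every $M$, $E'$ is discontinuous at every transfer point.*

*Proof.* **Step 1** (distant layers). Put $t=1/\delta$. The interlayer term of $I$ lies between $0$ and $t$. Without this term, scaling the single-atom solution shows that the minimal energy at a given $m$ is

$$J(m)=\tfrac35\lambda_0\big[(1-m)^{5/3}+\kappa^{1/3}m^{5/3}\big]+\beta m.$$

The function $J$ is strictly convex, and the assumptions give $J'(0)<0<J'(1/2)$. Since $J(m(\delta))\le\min J+t$, the fraction $m(\delta)$ tends to the minimizer of $J$. Thus, for small $t$,

$$c\le m(\delta)\le\tfrac12-c.\tag{12}$$

**Step 2** (drift of the population). We regard $\mu_1$ and $\mu_2$ as measures on $\mathbb R^2$, and write $\langle\cdot,\cdot\rangle_t$ for the Coulomb bilinear form at distance $1/t$. Let $t'<t\le1$, with $t$ small, and put $\tau=t-t'$. Denote the minimizers at $t$ and $t'$ by $\mu$ and $\mu'$, and their fractions by $m$ and $m'$.

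Put $\|\sigma\|^2=\langle\sigma,\sigma\rangle_{t'}$. For a signed measure $\sigma$ supported in $r^2\le\Lambda$, the cutoff used for (5) and the Cauchy–Schwarz inequality give

$$\Big|\int f\,d\sigma_s\Big|\le C\|f\|_{C^1}\|\sigma\|.$$

The interlayer kernel is $t(1+t^2|\vec r-\vec r\,'|^2)^{-1/2}$. Its $t$-derivative is $1+O(t^2)$ in $C^1$ on bounded sets. If $\sigma_1$ and $\sigma_2$ have masses $-q$ and $q$, it follows that

$$\langle\mu,\sigma\rangle_t-\langle\mu,\sigma\rangle_{t'}=\tau(1-2m)q+O(\tau t^2\|\sigma\|).$$

Suppose that $\mu'+s\sigma$ and $\mu-s\sigma$ are nonnegative for small $s>0$. Minimality gives

$$\int Q\,d\sigma+\langle\mu',\sigma\rangle_{t'}\ \ge\ 0\ \ge\ \int Q\,d\sigma+\langle\mu,\sigma\rangle_t,$$

and therefore

$$\langle\mu'-\mu,\sigma\rangle_{t'}\ge\tau(1-2m)q-C\tau t^2\|\sigma\|.\tag{13}$$

We use (13) twice. Put $D=\|\mu'-\mu\|$.

First take $\sigma=(-\mu_1'/(1-m'),\ \mu_2/m)$, for which $q=1$. By (12) and the boundedness of $\min I$, we have $\|\sigma\|\le C$. For small $t$, (12), (13) and the Cauchy–Schwarz inequality give $D\ge c\tau$.

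Next take $\sigma=\mu-\mu'$, for which $q=m-m'$. For small $t$ we obtain

$$\tau(1-2m)(m'-m)\ge D^2-C\tau t^2D\ge\tfrac12D^2.$$

Combining the two bounds,

$$m(\delta')-m(\delta)\ge c\Big(\frac1\delta-\frac1{\delta'}\Big)\qquad(\delta_0\le\delta<\delta').\tag{14}$$

**Step 3** (counting). If $[\delta,\delta']$ contains no transfer point, the same $n_2$ occurs in ground states at both ends. Then (11) gives $m(\delta')-m(\delta)\le2C\varepsilon$. Together with (14), this proves the first claim of (a). The range $0<t\le1/\delta_0$ contains $c\sqrt M$ disjoint intervals of the required length.

**Step 4** (order of the transitions). Let $F_n(d)$ be the ground-state energy at fixed $n_2=n$ and $b=0$. Then $E=\min_n(F_n+bn)$.

For each pair $n\ne n'$, exclude those $b$ for which $b(n'-n)$ is either a critical value of $F_n-F_{n'}$, or its value at a singular point of $F_n$ or $F_{n'}$. By Theorem 1 and its proof, this excludes finitely many $b$ for each $M$, hence countably many $\beta$ in all.

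At a transfer point, two of the functions $F_n+bn$ touch $E$ from above. For the remaining $b$, they are analytic there and have different slopes. Hence $E'(d-)>E'(d+)$. ∎

**The symmetric molecule.** With fixed populations there is no charge transfer, but symmetry can force a transition. We call a configuration a *mirror pair* if the lateral positions in layer 2 are the image of those in layer 1 under a reflection in a line through the origin.

Write the positions in a ground state $X$ of the isolated $N$-electron atom as complex numbers $\zeta_i$, and define

$$q=\sum\zeta_i^2,\qquad o=\sum\zeta_i^3,\qquad g=\sum|\zeta_i|^2\zeta_i.$$

We use the following condition.

**(G)** $X$ is unique up to rotations, reflections and relabeling, and it has no soft mode. In addition, either $X$ has a mirror line, or $q\ne0$ and $\operatorname{Im}(9g^2-o^2)\ne0$ in the orientation with $q>0$.

**Theorem 4.** *There is an $N_0$ such that the symmetric molecule with $N\ge N_0$ has the following properties.*

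*(a) For sufficiently small $d$, no ground state is a mirror pair.*

*(b) If (G) holds, every ground state at sufficiently large $d$ is a mirror pair. This symmetry is lost at a distance $0<d_*<\infty$ at which inequivalent ground states coexist or a mode is soft.*

*Proof.* **Step 1** (reduction to one atom). Suppose that mirror-pair ground states exist along a sequence $d\to0$. A subsequence converges to a ground state of the single atom with $M=2N$ electrons, and this limit has a mirror line. No electron lies on the line, because it would coincide with its partner from the other layer.

To prove (a), we show that such a state is unstable for large $M$ against sliding its two halves along the line. We use scaled units and take the line to be $y=0$.

**Step 2** (a displacement of vanishing cost). Let $\psi$ be smooth, odd in $y$, compactly supported in $r<R$, and equal to $y$ near the origin. Put $\vec v=\rho^{-1}(\partial_y\psi,-\partial_x\psi)$. This field respects the reflection and satisfies $\operatorname{div}(\rho\vec v)=0$. Near the origin it is nonzero and points along $x$.

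Let $D_+$ be the second derivative of (3) along the displacements $\vec v_i=\vec v(\vec r_i)$. Its pair terms are bounded by $C/(M^2|\vec r_i-\vec r_j|)$. By Theorem 2(a), the pairs closer than $s$ contribute $O(s)$. By (5), $D_+$ therefore converges to the second variation of $I$ along $\vec v$.

This limit is zero. Indeed, the flow of $\vec v$ preserves $\mu$. To second order, the flow differs from the straight displacement only by a displacement along $(\vec v\cdot\nabla)\vec v$, and the first variation of $I$ vanishes at its minimizer. Hence $D_+\to0$.

**Step 3** (reversing one half). Reverse the displacements in $y<0$. The second derivative becomes $D_-=D_+-2\Gamma$, where $\Gamma$ is the cross term between the two halves.

We evaluate $\Gamma$ by reflection positivity [11]. Let $\theta$ be the reflection $y\mapsto-y$ of $\mathbb R^3$. For $\mathbf a$ and $\mathbf b$ in $y>0$, Green's formula gives

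$$\frac1{|\mathbf a-\theta\mathbf b|}=\frac1{2\pi}\int_{y<0}\nabla\frac1{|\mathbf x-\mathbf a|}\cdot\nabla\frac1{|\mathbf x-\mathbf b|}\,d^3x.$$

Differentiating in $\mathbf a$ and $\mathbf b$ and summing, we obtain

$$\Gamma=\frac1{\pi M^2}\int_{y<0}|\nabla\Phi|^2,\qquad\Phi(\mathbf x)=\sum_{y_i>0}\vec v_i\cdot\nabla_i\frac1{|\mathbf x-\mathbf x_i|}.\tag{15}$$

Let $\xi$ be a point of the mirror line in a small fixed neighborhood of the origin. There is an electron within $C\varepsilon$ of $\xi$. To see this, suppose that $W$ is harmonic in the ball of radius $T\varepsilon$ around $\xi$. Then $W(\xi)$ equals its mean over the boundary, whereas $U(\xi)$ exceeds its mean by at least $cT\varepsilon$. Theorem 2(b) gives $T\le C$. By symmetry, the electron can be taken in $y>0$.

Put $\Phi_\xi(\mathbf x)=\varepsilon^2\Phi(\xi+\varepsilon\mathbf x)$, and let $B$ be the unit ball centered at $(0,-2,0)$. We claim that, uniformly in $\xi$ and for large $M$,

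$$\int_B|\nabla\Phi_\xi|^2\ge c.\tag{16}$$

Otherwise, take a sequence along which the integral tends to zero. Along a subsequence, the rescaled upper electrons converge locally to a nonempty separated set $Z$ in the half-plane $y\ge0$. The terms of $\nabla\Phi_\xi$ decay as the inverse cube of the distance, so they are uniformly summable over separated planar sets. Hence $\nabla\Phi_\xi$ converges on $B$ to a nonzero multiple of

$$\sum_{\mathbf a\in Z}\nabla\partial_x\frac1{|\mathbf x-\mathbf a|}.$$

This field is analytic on the connected set $\mathbb R^3\setminus Z$ and singular at each point of $Z$. It cannot vanish on $B$, which proves (16).

We can choose $c/\varepsilon$ disjoint balls $\xi+\varepsilon B$. Each contributes at least $c\varepsilon^{-3}$ to the integral in (15). Since $\varepsilon^{-4}=M^2$, we find $\Gamma\ge c$. Thus $D_-<0$ for large $M$, which is impossible in a ground state. This proves (a).

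**Step 4** (large distance). We return to unscaled units and fix $N$. At large $d$, the ground states lie near the compact manifold of pairs $(X,Y)$ of isolated ground states. By (G), the Hessian normal to this manifold is positive definite. Each small normal slice therefore contains a unique minimizer, which inherits every symmetry of its base point. It suffices to show that the optimal base points are mirror pairs.

If $X$ has a mirror line, every base point is a mirror pair. Otherwise, orient $X$ so that $q_X>0$, and put $p=\sum|\zeta_i|^2\zeta_i^2$. Force balance gives $\sum\zeta_i=0$. Expanding the interlayer interaction in $1/d$, we find that its orientation-dependent part is

$$\frac{3}{4d^5}\operatorname{Re}(\bar q_Xq_Y)+\frac5{8d^7}\operatorname{Re}\big(\bar o_Xo_Y+9\bar g_Xg_Y-3\bar p_Xq_Y-3\bar q_Xp_Y\big)+O(d^{-9}).\tag{17}$$

The interlayer force on electron $i$ is $N\zeta_i/d^3+O(d^{-5})$. Relaxation within a slice thus adds an orientation-independent term of order $d^{-6}$, and a remainder $O(d^{-8})$.

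The first term of (17) forces $q_Y\to-q_X$. Hence $Y$ approaches either $\pm iX$ or $\pm i\bar X$. The terms containing $p$ have the same value in all four cases. The other terms of order $d^{-7}$ vanish for $Y=\pm iX$, while for $Y=\pm i\bar X$ they equal

$$\pm\frac{5}{8d^7}\operatorname{Im}(9g^2-o^2).$$

By (G), one reflected orientation is strictly lowest at this order. For large $d$, the optimal $Y$ is therefore a reflected copy of $X$.

**Step 5** (the transition). Let $d_*$ be the supremum of the distances at which some ground state is not a mirror pair. By (a) and Step 4, $0<d_*<\infty$.

For a given pairing of the electrons, being a mirror pair means that $\zeta_i'\bar\zeta_j'=\bar\zeta_i\zeta_j$ for all $i$ and $j$, where primes refer to layer 2. If $d_*$ were regular, the analytic branch of Theorem 1 would satisfy these equations, for some pairing, at infinitely many points accumulating at $d_*$. It would then satisfy them on both sides of $d_*$. This contradicts the definition of $d_*$. ∎

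In conclusion, a classical double-layer molecule of any size has only finitely many singularities in its energy, all caused by coexistence or by soft modes. With unequal wells and free populations there are at least $c\sqrt M$ discontinuous transitions, of first order for a generic offset. As $M\to\infty$ they become dense in the range $\delta\ge\delta_0$, while the jump of $E'$ at each of them becomes a vanishing fraction of $E'$.

Several questions remain open. We do not claim that the exponent $1/2$ in Theorem 3 is optimal, and we have not proved an unbounded number of transitions for the symmetric molecule. There, Theorem 4(a) is unconditional, although $N_0$ is not explicit. Theorem 4(b) requires (G), which excludes accidental degeneracies and chiral atoms with a rotation axis, and which we have not verified for any particular large $N$.
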